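\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Bb{\mathbb{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\ind{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\Deli{\Delta_i^n}
\newcommand\Indit{\ind_{(-\infty,t]}}
\newcommand\weak{\rightsquigarrow}
\allowdisplaybreaks[1]

\begin{document}

\title{The exact range of the Donsker theorem for the L\'evy measure of an It\=o semimartingale}
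\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An It\=o semimartingale with time-homogeneous jumps is observed at $n$ times with mesh $\Delta_n$. We find the necessary and sufficient condition on $\Delta_n$ under which its L\'evy distribution function can be estimated with a Donsker theorem at rate $\sqrt{n\Delta_n}$, uniformly over models with given jump activity, smoothness and moments of the coefficients. For bounded coefficients, a L\'evy density $O(|x|^{-1-\beta})$ and a weight of order $|x|^p$, $p>\beta$, the condition is $n\Delta_n^2\to0$ and $n\Delta_n(\Delta_n\log(1/\Delta_n))^{p-\beta}\to0$. The truncated empirical distribution function works throughout this range. Outside it every estimator fails, because volatility can imitate jumps exactly.
\end{abstract}

\textit{Keywords and Phrases:} Donsker theorem; high-frequency statistics; It\=o semimartingale; L\'evy measure; minimax rate; truncation

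\smallskip

\textit{AMS Subject Classification:} 60F17, 60G51 (primary); 62G20, 62M99 (secondary)

\section{Introduction}

The L\'evy measure $\nu$ of a process $X$ records how often jumps of each size occur, and its recovery from observations $X_{i\Delta_n}$, $i=0,\dots,n$, is a basic problem in statistics for stochastic processes. It requires a diverging horizon $T_n=n\Delta_n$. For a fixed mesh one relies on Fourier inversion, as in \cite{NR12}. We work at high frequency, $\Delta_n\to0$, where a large increment $\Deli X=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ is evidence of a jump. Since $\nu$ may have infinite mass, the target is the L\'evy distribution function
\[
N_\rho(t)=\int_{-\infty}^t\rho(x)\,\nu(dx),
\]
with a weight $\rho$ of order $|x|^p$ at the origin. The standard choice is $\rho(x)=1\wedge x^2$.

For L\'evy processes, \cite{NRST16} proved Donsker theorems for $N_\rho$ at rate $\sqrt{T_n}$. Their counting estimator covers the origin only in the absence of a Brownian part. Their spectral estimator allows one, given a sufficiently accurate estimate of its variance, but rests on the L\'evy--Khintchine formula. To admit stochastic drift and volatility, \cite{HV15} reversed the truncation of \cite{Man09} and introduced
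\begin{equation}\label{est}
\overline N^{(n)}_\rho(t)=\frac1{T_n}\sum_{i=1}^n\rho(\Deli X)\Indit(\Deli X)\ind_{\{|\Deli X|>v_n\}}.
\end{equation}
For a L\'evy density which is $O(|x|^{-1-\beta})$ at zero, their Theorem 3.1 gives weak convergence if $p>8(1+3\beta)$ is large enough and $n\Delta_n^{1+\tau}\to0$ for some $\tau<1/16$, under further conditions. The best result for semimartingales that we know of is Theorem 6.1 of \cite{HD19}, which also treats sequential processes and time-dependent jumps. It still needs $\tau<1/5$ and $p>\beta+1$. Both papers impose a polynomial lower bound on the growth of $T_n$, and neither covers $1\wedge x^2$ for jumps of infinite variation.

Here we determine the exact range. For bounded coefficients and every $p>\beta$, the estimator \eqref{est} with $v_n\asymp\sqrt{\Delta_n\log(1/\Delta_n)}$ satisfies the Donsker theorem as soon as $T_n\to\infty$,
\begin{equation}\label{range}
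n\Delta_n^2\to0\qquad\text{and}\qquad n\Delta_n\big(\Delta_n\log(1/\Delta_n)\big)^{p-\beta}\to0 .
\end{equation}
If \eqref{range} fails, then no estimator satisfies it uniformly over the model. We prove such an equivalence, together with the minimax rate, for coefficients with any given number of moments and for L\'evy densities with any given number of derivatives.

For the converse we construct two processes with different L\'evy measures and identical laws on the sampling grid. Lower bounds obtained by trading small jumps for variance go back to \cite{JR14}, who studied integrated volatility. For that problem \cite{Liu26} obtained exactly identical laws from a jump compensator which reacts to the path between observations. In our setting the compensator must stay deterministic, so it is the volatility which reacts. We compute it from a forward equation, following the mimicking idea of \cite{Gyo86} and \cite{Dup94}.

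Throughout, $X$ is an It\=o semimartingale on $(\Omega,\Fc,(\Fc_u)_{u\ge0},\Prob)$ of the form
\begin{equation}\label{model}
X_u=X_0+\int_0^ub_r\,dr+\int_0^u\sigma_r\,dW_r+(x\ind_{\{|x|\le1\}})\star(\mu-\overline\mu)_u+(x\ind_{\{|x|>1\}})\star\mu_u ,
\end{equation}
where $b$ and $\sigma$ are predictable, $W$ is a Brownian motion, and the jump measure $\mu$ has the compensator $\overline\mu(du,dx)=du\,\nu(dx)$. We always assume $\Delta_n\to0$ and $T_n\to\infty$.

Section \ref{sec:cond} introduces the conditions and the estimators. The two main theorems are stated in Section \ref{sec:main}, followed by the lemmas on which they rest. The Appendix, Section \ref{sec:app}, contains the proofs.

\section{Conditions on the process and the estimators}\label{sec:cond}

The model is indexed by the jump activity $\beta$, the order $m$ of the available moments and the smoothness $s$ of the target. The case $s=1$, in which the L\'evy density need not be continuous, is the setting of \cite{HV15}. We use the convention $1/\infty=0$.

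\begin{condition}\label{cond}
Let $0<\beta<2$, $p>\beta$, $2<m\le\infty$, $s\in\N$, $K\ge2$ and $\ell\ge0$, with $\ell=0$ if $s\ge2$.
\begin{enumerate}
\item[(a)] \textit{The L\'evy measure:} $\nu$ has a density $h$, which is $s-1$ times continuously differentiable on $\R\setminus\{0\}$ if $s\ge2$, and
\[
|h^{(k)}(x)|\le K(1\wedge|x|)^{-1-\beta-k}\quad(0\le k\le s-1),\qquad\int_{|x|>1}|x|^\ell\,\nu(dx)\le K.
\]
\item[(b)] \textit{The drift and the volatility:} $\big\||b_u|+\sigma_u^2\big\|_{L^{m/2}(\Prob)}\le K$ for all $u\ge0$.
\item[(c)] \textit{The weight:} $|\rho(x)|\le K(1\wedge|x|)^p$, the function $\rho^{(s-1)}$ is locally Lipschitz on $\R\setminus\{0\}$, and almost everywhere
\[
|\rho^{(k)}(x)|\le K(1\wedge|x|)^{p-k}(1\vee|x|)^\ell\quad(1\le k\le s).
\]
In the single \emph{borderline case} $s=1$, $m=\infty$, $p=\beta+1$, we also ask that $\rho'$ be locally Lipschitz on $\{0<|x|<1\}$, with $|\rho''(x)|\le K|x|^{p-2}$ there.
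\end{enumerate}
We write $\Cc$ for the class of all processes \eqref{model} which satisfy (a) and (b). \qed
\end{condition}

\begin{remark}
The restriction $p>\beta$ is exactly what makes $N_\rho$ finite throughout the class. For $s=1$ the weight $1\wedge|x|^p$ is allowed with $\ell=0$, also in the borderline case, and then no moment of $\nu$ is needed. The parameter $\ell$ serves only to include the weights with unbounded derivative used in earlier work. The coefficients need no regularity in time and may depend on the jumps in any predictable way. \qed
\end{remark}

The critical truncation level is
\[
v_n^*=\Delta_n^{\frac{m-2}{2(m-\beta)}}\quad\text{if }m<\infty,\qquad v_n^*=4\sqrt{K\Delta_n\log(1/\Delta_n)}\quad\text{if }m=\infty,
\]
and the error caused by discrete sampling will turn out to be
\begin{equation}\label{rate}
r_n=\Delta_n^{\kappa}+(v_n^*)^{p-\beta},\qquad\kappa=\frac{s(1-2/m)}{s+1+2/m}.
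\end{equation}
To each jump size $y\in(0,1/2]$ we attach the quantities
\[
\pi(y)=\Delta_ny^{-\beta},\qquad\delta(y)=\Delta_ny^{-2}\pi(y)^{-2/m},\qquad\theta(y)=\delta(y)^{\alpha},\qquad\alpha=\frac1{s+1+2/m}.
\]
For $m<\infty$ we have $\delta(y)=(v_n^*/y)^{2-2\beta/m}$. In all cases $(v_n^*)^2/\Delta_n\to\infty$ and, for large $n$ and $y\ge v_n^*$,
\begin{equation}\label{scales}
\Delta_n\le\pi(y)\le\delta(y)\le1,\qquad\delta(y)\theta(y)^{-1-2/m}=\theta(y)^s,\qquad\theta(1/2)^s\asymp\Delta_n^\kappa .
\end{equation}

Let $v_n^*\le v_n\to0$. For $s=1$ our estimator is $\widehat N^{(n)}_\rho=\overline N^{(n)}_\rho$ from \eqref{est}. For $s\ge2$ we smooth the indicator, with a bandwidth that depends on the size of the increment. Fix a smooth even function $\Psi$, non-decreasing in $|x|$, which equals $0$ for $|x|\le1/2$ and $1$ for $|x|\ge1$. Set
\[
\chi_0=\Psi,\qquad\chi_j(x)=\Psi(2^jx)-\Psi(2^{j-1}x)\quad(j\ge1),\qquad y_j=2^{-j-1},\qquad\eta_j=\theta(y_j)y_j .
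\]
Then $\chi_j$ vanishes on $[-y_j,y_j]$, and for $j\ge1$ also outside $[-4y_j,4y_j]$. Let $J$ be the largest index with $y_J\ge v_n$, and put
\begin{equation}\label{gt}
g_t(x)=\sum_{j=0}^J\rho(x)\chi_j(x)F\Big(\frac{t-x}{\eta_j}\Big).
\end{equation}
For $s\ge2$, $F(x)=\int_{-\infty}^xF'$, where $F'$ is a smooth kernel supported in $[-1/2,1/2]$ with integral one and vanishing moments of orders $1,\dots,s-1$. The estimator is then $\widehat N^{(n)}_\rho(t)=T_n^{-1}\sum_{i=1}^ng_t(\Deli X)$. In the proofs we also use \eqref{gt} for $s=1$, with $F=\ind_{[0,\infty)}$.

\section{Convergence of the truncated estimators and its optimality}\label{sec:main}

If the whole path were observed, one would use
\[
\widetilde N^{(n)}_\rho(t)=\widetilde\nu(\rho\Indit),\qquad\text{where}\quad\widetilde\nu(f)=\frac1{T_n}\int_0^{T_n}\!\!\int f(x)\,\mu(du,dx).
\]
Let $\Gb_\rho(t)=\Bb(N_{\rho^2}(t))$ for a standard Brownian motion $\Bb$. This is a tight centred Gaussian process in $\ell^\infty(\R)$ with covariance $N_{\rho^2}(t\wedge t')$. We say that $G_n\weak\Gb_\rho$ \emph{uniformly over $\Cc$} if
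\[
\sup_{X\in\Cc}\ \sup_{\varphi}\big|\E^*\varphi(G_n)-\E\varphi(\Gb_\rho)\big|\to0,
\]
where $\varphi$ runs through the $1$-Lipschitz functions from $\ell^\infty(\R)$ to $[-1,1]$. The letters $C$ and $c$ denote positive constants which depend only on the parameters in Condition \ref{cond} and on fixed functions such as $\rho$, $\Psi$ and $F$.

\begin{theorem}\label{upper}
Let Condition \ref{cond} hold and let $v_n^*\le v_n\to0$. Then
\begin{equation}\label{coupling}
\sup_{X\in\Cc}\E\big\|\widehat N^{(n)}_\rho-\widetilde N^{(n)}_\rho\big\|_\infty\le C\big(\Delta_n^\kappa+v_n^{p-\beta}\big)+o\big(T_n^{-1/2}\big).
\end{equation}
If $\sqrt{T_n}(\Delta_n^\kappa+v_n^{p-\beta})\to0$, then
\[
\sqrt{n\Delta_n}\big(\widehat N^{(n)}_\rho-N_\rho\big)\weak\Gb_\rho
\]
in $\ell^\infty(\R)$, uniformly over $\Cc$.
\end{theorem}

The second theorem shows that the choice $v_n=v_n^*$ cannot be improved upon by any method, provided that $p$ is the true order of the weight.

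\begin{theorem}\label{lower}
Let Condition \ref{cond} hold, and let $|\rho(x)|\ge x^p/K$ for $0<x\le1$. For all large $n$ there are $X^0,X^1\in\Cc$ such that $(X^0_{i\Delta_n})_{i\ge0}$ and $(X^1_{i\Delta_n})_{i\ge0}$ have the same law, while their L\'evy distribution functions satisfy $\|N^0_\rho-N^1_\rho\|_\infty\ge cr_n$. Moreover, for estimators $N_n$ based on $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$:
\begin{enumerate}
\item[(i)] $\displaystyle\inf_{N_n}\sup_{X\in\Cc}\E^*\|N_n-N_\rho\|_\infty\asymp(n\Delta_n)^{-1/2}+r_n$.
\item[(ii)] Estimators with $\sqrt{n\Delta_n}(N_n-N_\rho)\weak\Gb_\rho$ uniformly over $\Cc$ exist if and only if $n\Delta_nr_n^2\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
Let $s=1$. For $m=\infty$ the condition $n\Delta_nr_n^2\to0$ is \eqref{range}. With $\rho(x)=1\wedge x^2$ it reduces to $n\Delta_n^2\to0$ if $\beta<1$, and to $n\Delta_n^{3-\beta}\log^{2-\beta}(1/\Delta_n)\to0$ if $\beta\ge1$.

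Suppose only that $\sup_u(|b_u|+|\sigma_u|)<\infty$ almost surely. Multiplying $b$ and $\sigma$ by $\ind_{\{|b|+\sigma^2\le K\}}$ leaves $X$ unchanged on an event whose probability tends to one as $K\to\infty$. Hence \eqref{est} satisfies the Donsker theorem whenever $v_n/\sqrt{\Delta_n\log(1/\Delta_n)}\to\infty$ and $T_n(\Delta_n+v_n^{2(p-\beta)})\to0$. Taking $\ell=p-1$ and $v_n\asymp\Delta_n^{1/8}$, we recover Theorem 3.1 of \cite{HV15}, now for all schemes with $n\Delta_n^2\to0$.

The time-homogeneous models of \cite{HD19} satisfy Condition \ref{cond} with $m=4$, $\ell=p-1$ and $p>\beta+1$. For them $v_n=v_n^*$ works whenever $n\Delta_n^{7/5}\to0$, and more moments enlarge the range further.

For $s\ge2$, $m=\infty$ and large $p$, the exact condition is $n\Delta_n^{(3s+1)/(s+1)}\to0$. For L\'evy processes with a target of smoothness $s$, \cite{NRST16} reach $n\Delta_n^{s+1}\to0$. By Theorem \ref{lower}, that range does not carry over to semimartingales. \qed
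\end{remark}

\begin{remark}[Scope of the converse]\label{scope}
Theorem \ref{lower} is a minimax statement. Its processes depend on $n$, and it leaves open what can be gained if $\sigma$ is regular in time. For the estimator \eqref{est}, the condition $n\Delta_n^2\to0$ is already necessary for one fixed L\'evy process. Take $\rho(x)=1\wedge x^2$, $b=0$, $\sigma=1$ and $h=\ind_{[1/2,1]}$, so that $N_\rho(1/2)=\Gb_\rho(1/2)=0$. Each increment falls into $[1/4,1/2]$ with probability at least $c\Delta_n^{3/2}$. Along any subsequence on which $n\Delta_n^2$ stays away from zero, the law of large numbers gives $\sqrt{T_n}\,\overline N^{(n)}_\rho(1/2)\ge c\sqrt{n\Delta_n^2}$ with probability tending to one.

The restriction $m>2$ is also necessary: for $m=2$ no estimator is uniformly consistent. We verify this at the end of the Appendix. \qed
\end{remark}

We now describe the proof of Theorem \ref{upper}. It compares increments with jumps at each dyadic scale separately. As in the small-time expansions of \cite{FH09}, we split according to the number of large jumps. Fix $y\in[v_n^*,1/2]$ and write $\pi,\delta,\theta$ for the values at $y$. Let $\Lambda_i$ be the number and $S_i$ the sum of the jumps of absolute size larger than $y/8$ in $I_i=((i-1)\Delta_n,i\Delta_n]$. Call a Borel function $f\colon\R\to[0,1]$ \emph{admissible} if it vanishes on $[-y,y]$, and set
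\[
\xi_i(f)=f(\Deli X)-f(S_i)\ind_{\{\Lambda_i=1\}} .
\]
With $\E_{i-1}=\E[\,\cdot\,|\Fc_{(i-1)\Delta_n}]$, let $V_i=1$ if $m=\infty$, and otherwise
\[
V_i=1+\frac1{\Delta_n}\E_{i-1}\int_{I_i}(|b_u|+\sigma_u^2)^{m/2}\,du .
\]
The mean $\overline V=n^{-1}\sum_iV_i$ satisfies $\E\overline V\le C$. The first lemma concerns a single increment. It and the next one hold for all large $n$, uniformly in $y$ and $X\in\Cc$.

\begin{lemma}\label{one}
We have $\Prob(|\Deli X|>y)\le C\pi$. Let $f$ be admissible, $0<\vartheta\le1$ and $\eta=\vartheta y$, and let $w\colon\R\to[0,1]$ be a Borel function with $\int_{|x|>y/8}w\,d\nu\le C\vartheta y^{-\beta}$.
\begin{enumerate}
\item[(a)] If $|f(x+z)-f(x)|\le Cw(x)(1+z^2/\eta^2)$ for all $x$ and $|z|\le y$, then
\[
\E_{i-1}|\xi_i(f)|\le C\pi\big(\vartheta+\delta\vartheta^{-1-2/m}\big)V_i .
\]
\item[(b)] If $|f'(x)|\le Cw(x)/\eta$ and $|f(x+z)-f(x)-f'(x)z|\le Cw(x)z^2/\eta^2$ for all $x$ and $|z|\le y$, then (a) applies, and
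\[
|\E_{i-1}\xi_i(f)|\le C\pi\delta\vartheta^{-1-2/m}V_i .
\]
\item[(c)] If $f$ is Lipschitz with constant $C/y$, then $\E_{i-1}|\xi_i(f)|\le C\pi\delta^{1/2}V_i$.
\end{enumerate}
\end{lemma}

The second lemma passes to a supremum over $t$ with no logarithmic loss in the bias. Put $D(f)=T_n^{-1}\sum_{i=1}^nf(\Deli X)-\widetilde\nu(f)$.

\begin{lemma}\label{max}
Let $(f_t)_{t\in[-\infty,\infty]}$ be admissible functions, non-decreasing in $t$, such that $t\mapsto\int f_t\,d\nu$ is continuous. Suppose that for some $\eps>0$ and all $i,t$,
\[
\E_{i-1}|\xi_i(f_t)|\le C\pi\theta V_i,\qquad|\E_{i-1}\xi_i(f_t)|\le C\pi\eps V_i .
\]
Then $\sup_t|D(f_t)|\le Cy^{-\beta}\eps\overline V+\Ec$, where $\Ec\ge0$ and
\begin{equation}\label{rem}
\E\,\Ec\le C\Big(y^{-\beta}\delta+\frac{y^{-\beta/2}\theta^{1/4}}{\sqrt{T_n}}+\frac{y^{-\beta}\log(1+T_n)}{T_n}\Big).
\end{equation}
\end{lemma}

Summation over the scales will give \eqref{coupling}. The Gaussian limit then comes from the jumps themselves, by a standard argument.

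\begin{lemma}\label{oracle}
We have $\E\|\widetilde N^{(n)}_\rho-N_\rho\|_\infty\le CT_n^{-1/2}$, and $\sqrt{T_n}(\widetilde N^{(n)}_\rho-N_\rho)\weak\Gb_\rho$ uniformly over $\Cc$.
\end{lemma}

\section{Appendix}\label{sec:app}

We drop the index $n$ from $\Delta_n,T_n,v_n$ and assume that $n$ is large. Condition \ref{cond}(a) gives, for $0<y\le1$,
\[
\int_{|x|>y/8}(1+|x|)^\ell\,\nu(dx)\le Cy^{-\beta},\qquad\int_{|x|\le y}x^2\,\nu(dx)\le Cy^{2-\beta},\qquad\sup_{|x|>y/8}h(x)\le Cy^{-1-\beta}.
\]
Since $\overline\mu$ is deterministic, $\mu$ is a Poisson measure. The increments of $W$ and $\mu$ after time $u$ are independent of each other and of $\Fc_u$. Therefore $W$ remains a Brownian motion, and $\int\sigma\,dW$ is unchanged, when $\sigma(\mu)$ is added to $\Fc_0$; see Proposition 2.1.10 in \cite{JP12}. We refer to this as \emph{conditioning on the jumps}.

\medskip

\textbf{Proof of Lemma \ref{one}.} We omit the index $i$ where possible. Write $\Deli X=S+R$ and $R=B+M$, where $B=B'+B''$, $M=M'+M''$ and
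\begin{align*}
B'&=\int_Ib_u\,du,&B''&=-\Delta\int_{y/8<|x|\le1}x\,\nu(dx),\\
M'&=\int_I\sigma_u\,dW_u,&M''&=\int_I\int_{|x|\le y/8}x\,(\mu-\overline\mu)(du,dx).
\end{align*}
The pair $(\Lambda,S)$, the variable $M''$ and $\Fc_{(i-1)\Delta}$ are independent, and $\Lambda$ is Poisson with mean at most $C\pi$. Also $|B''|\le C\Delta/y\le y/8$. For $m<\infty$, the inequalities of Jensen and Burkholder--Davis--Gundy give
\begin{equation}\label{bdg}
\E_{i-1}\big(|B'|^{m/2}+|M'|^m\big)\le C\Delta^{m/2}V .
\end{equation}

\textit{Step 1: exceptional events.} We claim that
\begin{equation}\label{bad}
\E[\Lambda\ind_{\{\Lambda\ge2\}}]+\E_{i-1}\ind_{\{|R|>y\}}\le C\pi\delta V .
\end{equation}
The first term is at most $\E\Lambda(\Lambda-1)\le C\pi^2\le C\pi\delta$. For $\lambda\ge0$ and $|z|\le1$ we have $e^{\lambda z}-1-\lambda z\le z^2e^\lambda$. Hence $\E\exp(\pm8\lambda M''/y)\le\exp(C\pi e^\lambda)$, and the choice $e^\lambda=1/\pi$ yields $\Prob(|M''|>y/4)\le C\pi^2$.

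It remains to consider the event $\{|B'|>y/8\}\cup\{|M'|>y/2\}$. If $m<\infty$, then by \eqref{bdg} its conditional probability is at most $C\Delta^{m/2}y^{-m}V=C\pi\delta^{m/2}V\le C\pi\delta V$. If $m=\infty$, then $|B'|\le K\Delta\le y/8$, and the exponential martingale inequality gives the bound $2\exp(-y^2/(8K\Delta))\le2\Delta^2\le2\pi\delta$. This proves \eqref{bad}.

It follows that $\Prob(|\Deli X|>y)\le\Prob(\Lambda\ge1)+\Prob(|R|>y)\le C\pi$. Moreover, an admissible $f$ satisfies $\xi(f)=0$ on $\{\Lambda=0,|R|\le y\}$. So, up to an error whose conditional absolute mean is at most $C\pi\delta V$, we may replace $\xi(f)$ by
\[
\xi^\circ=\big(f(S+R)-f(S)\big)\ind_{\{\Lambda=1,\,|R|\le y\}} .
\]

\textit{Step 2: the remainder in the presence of a jump.} Let $Q=M^2+y|B|$. Then
\begin{equation}\label{RQ}
R^2\ind_{\{|R|\le y\}}\le4Q,\qquad\big|R\ind_{\{|R|\le y\}}-M\big|\le2Q/y .
\end{equation}
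For the first inequality distinguish whether $|M|\ge|B|$. For the second, note that on $\{|R|>y\}$ either $|M|\ge y/2$ or $|M|\le|B|$.

Put $U=w(S)\ind_{\{\Lambda=1\}}$. Then $0\le U\le1$ and $\E U\le\Delta\int_{|x|>y/8}w\,d\nu\le C\pi\vartheta$. We claim that
\begin{equation}\label{key}
\E_{i-1}[UQ]\le C\Delta(\E U)^{1-2/m}V\le Cy^2\pi\delta\vartheta^{1-2/m}V .
\end{equation}
By independence, $(M'')^2+y|B''|$ contributes at most $C\Delta\E U$. For $(M')^2+|B'|$ we use H\"older's inequality and \eqref{bdg} if $m<\infty$. If $m=\infty$ we condition on the jumps, which again gives $C\Delta\E U$. The second inequality in \eqref{key} follows from $\Delta\pi^{1-2/m}=y^2\pi\delta$.

\textit{Step 3: conclusion.} Under (a) we have $|\xi^\circ|\le CU(1+Q/\eta^2)$, and the assertion follows from \eqref{key}. The hypothesis of (b) clearly implies that of (a). By \eqref{RQ} and $\eta\le y$ it also gives
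\[
\big|\xi^\circ-f'(S)\ind_{\{\Lambda=1\}}M\big|\le CUQ/\eta^2 .
\]
The term $f'(S)\ind_{\{\Lambda=1\}}M$ has conditional mean zero: use independence for $M''$, and condition on the jumps for $M'$. So (b) follows from \eqref{key} as well. Under (c), the Cauchy--Schwarz inequality and \eqref{key} with $w=\vartheta=1$ yield
\[
\E_{i-1}|\xi^\circ|\le Cy^{-1}\big(\Prob(\Lambda=1)\,\E_{i-1}[Q\ind_{\{\Lambda=1\}}]\big)^{1/2}\le C\pi\delta^{1/2}V. \tag*{\qed}
\]

\medskip

\textbf{Proof of Lemma \ref{max}.} Let $e_i^l$, $1\le l\le L'$, be $\Fc_{i\Delta}$-measurable with $|e_i^l|\le1$, and let $0<\lambda\le1$. As $e^x\le1+x+x^2$ for $|x|\le1$, each of the variables
\[
\exp\Big(\pm\lambda\sum_i(e_i^l-\E_{i-1}e_i^l)-\lambda^2\sum_i\E_{i-1}|e_i^l|\Big)
\]
has expectation at most one. By Jensen's inequality there is thus a variable $Z\ge0$ such that, for all $l$,
\begin{equation}\label{expo}
\Big|\sum_ie_i^l\Big|\le\sum_i|\E_{i-1}e_i^l|+\lambda\sum_i\E_{i-1}|e_i^l|+Z,\qquad\E Z\le\frac{\log(2L'+1)}\lambda .
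\end{equation}

Take $L=\lceil T\wedge\delta^{-1}\rceil$. Since $\theta=\delta^\alpha$, we have
\[
n\pi/L\le y^{-\beta}+n\pi\delta,\qquad\log(2L+3)\le C\min\{\log(1+T),\theta^{-1/2}\}.
\]
Choose $-\infty=t_0\le\dots\le t_L=\infty$ with $\int(f_{t_l}-f_{t_{l-1}})\,d\nu\le Cy^{-\beta}/L$. By monotonicity,
\[
\sup_t\Big|\sum_i\xi_i(f_t)\Big|\le\max_l\Big|\sum_i\xi_i(f_{t_l})\Big|+\max_l\sum_i(f_{t_l}-f_{t_{l-1}})(S_i)\ind_{\{\Lambda_i=1\}} .
\]
By \eqref{expo} with $\lambda=1$, the second maximum has expectation at most $Cn\pi/L+\log(2L+1)$. To the first we apply \eqref{expo} with $\lambda=\min\{1,(n\pi)^{-1/2}\theta^{-3/4}\}$. This bounds it by $Cn\pi\eps\overline V$ plus a non-negative term with expectation at most
\[
C\lambda n\pi\theta+\lambda^{-1}\log(2L+3)\le C\sqrt{n\pi}\,\theta^{1/4}+C\log(1+T).
\]
Finally, $|TD(f)-\sum_i\xi_i(f)|\le\sum_i\Lambda_i\ind_{\{\Lambda_i\ge2\}}$ for all admissible $f$, and the right-hand side has expectation at most $Cn\pi\delta$. Now divide by $T$ and use $n\pi=Ty^{-\beta}$. \qed

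\medskip

\textbf{Proof of Lemma \ref{oracle}.} The process $G_n=\sqrt T(\widetilde N^{(n)}_\rho-N_\rho)$ is centred and has independent increments in $t$. Its variance function $\tau=N_{\rho^2}$ is continuous and bounded by a constant $C_0$ which is the same for all $X\in\Cc$. Doob's inequality gives the first claim.

For the second, take any sequence of models in $\Cc$. With an independent Brownian motion $\Bb'$, define
\[
H_n(u)=T^{-1/2}\int_0^T\!\!\int\rho(x)\ind_{\{\tau(x)\le u\}}(\mu-\overline\mu)(dr,dx)+\Bb'\big((u-\tau(\infty))_+\big),\qquad u\ge0 .
\]
The image of $\rho^2\nu$ under $\tau$ is Lebesgue measure on $[0,\tau(\infty)]$, and $\rho^2\nu$ does not charge the intervals on which $\tau$ is constant. Hence $G_n=H_n\circ\tau$ almost surely, and $H_n$ is a martingale with predictable variation $u$ and jumps bounded by $KT^{-1/2}$. Such martingales converge weakly to Brownian motion, in the uniform topology on $[0,C_0]$; see Theorem 7.1.4 in \cite{EK86}. Composition with $\tau$ is $1$-Lipschitz for the supremum norm, so the bounded Lipschitz distance between $G_n$ and $\Bb\circ\tau$ tends to zero. \qed

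\medskip

\textbf{Proof of Theorem \ref{upper}.} By Lemma \ref{oracle} it suffices to prove \eqref{coupling}. We write $\pi_j,\delta_j,\theta_j$ for the values at $y_j$, and $\bar r=\Delta^\kappa+v^{p-\beta}$. Note that $v\le y_J<2v$.

\textit{Step 1: building blocks.} Let $\chi=\chi_j\ind_{(0,\infty)}$ or $\chi=\chi_j\ind_{(-\infty,0)}$, and let $K_j=K(4y_j)^p$. Then
\[
\rho\chi=2K_j\cdot\frac{\chi(\rho+K_j)}{2K_j}-K_j\chi .
\]
So $\rho\chi$ is a combination, with coefficients $O(y_j^p)$, of two functions $g$ which are admissible at scale $y_j$. By Condition \ref{cond}(c) they satisfy
\begin{equation}\label{lip}
|g(x+z)-g(x)|\le C(1+|x|)^\ell|z|/y_j\qquad(|z|\le y_j).
\end{equation}
For $j\ge1$ they are Lipschitz with constant $C/y_j$. If $s\ge2$, or if $j\ge1$ in the borderline case, their derivatives are Lipschitz with constant $C/y_j^2$.

Put $a=1$ if $s\ge2$ or in the borderline case, and $a=1/2$ otherwise. Let $j\ge1$. Part (c) of Lemma \ref{one}, and for $a=1$ part (b) with $w=\vartheta=1$, show that
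\[
\E_{i-1}|\xi_i(g)|\le C\pi_j\delta_j^{1/2}V_i\le C\pi_j\theta_jV_i,\qquad|\E_{i-1}\xi_i(g)|\le C\pi_j\delta_j^aV_i .
\]
Lemma \ref{max}, applied to a constant family, gives
\begin{equation}\label{full}
|D(\rho\chi)|\le Cy_j^{p-\beta}\delta_j^a\overline V+Cy_j^p\Ec_j .
\end{equation}
Here and below $\Ec_j$ denotes a variable which satisfies \eqref{rem} at $y=y_j$.

\textit{Step 2: blocks cut at $t$.} Let $0\le j\le J$, $\eta=\eta_j$, and
\[
w(x)=\min\big\{1,\ \theta_j(1+|x|)^\ell+\eta^2/(x-t)^2\big\}.
\]
Then $\int_{|x|>y_j/8}w\,d\nu\le C\theta_jy_j^{-\beta}+C\eta y_j^{-1-\beta}\le C\theta_jy_j^{-\beta}$.

For $s=1$ let $f_t=g\Indit$. We have $|f_t(x+z)-f_t(x)|\le|g(x+z)-g(x)|+\ind_{\{|x-t|\le|z|\}}$. For $|z|\le y_j$ both terms are at most $Cw(x)(1+z^2/\eta^2)$, by \eqref{lip}. Thus Lemma \ref{one}(a) applies with $\vartheta=\theta_j$.

For $s\ge2$, write $F$ as a linear combination of two smooth distribution functions $F_*$ of probability measures on $[-1,1]$, and let $f_t(x)=g(x)F_*((t-x)/\eta)$. Then $|f_t'|\le Cw/\eta$ and $|f_t''|\le C/\eta^2$. If $|x-t|\le2\eta$, then $w(x)\ge1/4$, and the Taylor remainder of $f_t$ at $x$ is at most $Cw(x)z^2/\eta^2$. If $|x-t|>2\eta$, the factor $F_*$ is constant within distance $|x-t|/2$ of $x$. The remainder is then at most
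\[
Cz^2/y_j^2+\ind_{\{|z|\ge|x-t|/2\}}\le Cw(x)z^2/\eta^2 .
\]
Thus Lemma \ref{one}(b) applies with $\vartheta=\theta_j$.

In both cases \eqref{scales} shows that the hypotheses of Lemma \ref{max} hold with $\eps=\theta_j^s$. Therefore
\begin{equation}\label{cut}
\sup_t\big|D\big(\rho\chi F((t-\cdot)/\eta_j)\big)\big|\le Cy_j^{p-\beta}\theta_j^s\overline V+Cy_j^p\Ec_j .
\end{equation}

\textit{Step 3: summation.} For $j\ge1$, the function $F((t-\cdot)/\eta_j)$ is identically $0$ or identically $1$ on the support of $\chi$, unless
\begin{equation}\label{active}
y_j/2\le|t|\le9y_j/2 .
\end{equation}
For each $t$ this happens for at most four indices. We use \eqref{cut} for these and for $j=0$, and \eqref{full} for all others. This gives
\[
\sup_t|D(g_t)|\le C\overline V\Big(\max_{0\le j\le J}y_j^{p-\beta}\theta_j^s+\sum_{j=1}^Jy_j^{p-\beta}\delta_j^a\Big)+C\sum_{j=0}^Jy_j^p\Ec_j .
\]
The sequence $y_j^{p-\beta}\theta_j^s$ is geometric. Its maximum is attained at $j=0$ or $j=J$, and is therefore at most $C\bar r$.

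For the sum, choose $a'\in[s\alpha,a]$ with $a'(2-2\beta/m)\ne p-\beta$. This is possible if $a>s\alpha$. The only other case is $s=1$, $m=\infty$, $a=1/2$, and there $p-\beta\ne1$. The sequence $y_j^{p-\beta}\delta_j^{a'}$ is geometric with a fixed ratio different from one, so
\[
\sum_{j=0}^Jy_j^{p-\beta}\delta_j\le\sum_{j=0}^Jy_j^{p-\beta}\delta_j^{a}\le\sum_{j=0}^Jy_j^{p-\beta}\delta_j^{a'}\le C\big(\delta_0^{a'}+y_J^{p-\beta}\big)\le C\bar r .
\]
Furthermore, $\sum_jy_j^{p-\beta}<\infty$, and dominated convergence gives
\begin{equation}\label{dom}
\sum_{j=0}^Jy_j^{p-\beta/2}\theta_j^{1/4}\to0,
\end{equation}
since $\theta_j\le1$ and $\theta_j\to0$ for each fixed $j$. Together with \eqref{rem} we obtain, uniformly over $\Cc$,
\begin{equation}\label{Dg}
\E\sup_t|D(g_t)|\le C\bar r+o(T^{-1/2}).
\end{equation}

\textit{Step 4: truncation and smoothing.} The function $\sum_{j\le J}\chi_j=\Psi(2^J\cdot)$ vanishes for $|x|\le v$ and equals one for $|x|\ge4v$. The jumps which it cuts off contribute at most $\widetilde\nu(|\rho|\ind_{[-4v,4v]})$ to $\widetilde N^{(n)}_\rho$, and this has expectation at most $Cv^{p-\beta}$. For $s=1$ we also have
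\[
\sup_t\Big|\overline N^{(n)}_\rho(t)-\frac1T\sum_ig_t(\Deli X)\Big|\le\frac{Cv^p}T\sum_i\ind_{\{|\Deli X|>v\}} .
\]
By Lemma \ref{one} with $y=v$, the expectation of this is at most $Cv^{p-\beta}$. In view of \eqref{Dg}, the proof is complete for $s=1$.

For $s\ge2$ it remains to bound the supremum over $t$ of
\[
\sum_{j=0}^J\int F'(z)\big(\widetilde N^{(n)}_{\rho\chi_j}(t-\eta_jz)-\widetilde N^{(n)}_{\rho\chi_j}(t)\big)\,dz .
\]
Write $\widetilde N^{(n)}_{\rho\chi_j}=N_{\rho\chi_j}+T^{-1/2}G_j$. The $s$-th derivative of $N_{\rho\chi_j}$ is bounded by $Cy_j^{p-\beta-s}$. By Taylor's formula and the moment conditions on $F'$, the $j$-th deterministic term is at most $Cy_j^{p-\beta}\theta_j^s$. It vanishes unless $j=0$ or \eqref{active} holds, so these terms add up to at most $C\bar r$.

For the random terms, partition $\R$ into intervals $I$ of length $\eta_j$, and let $\nu_I=\nu(I\cap\{|x|>y_j\})$. Then $\nu_I\le C\theta_jy_j^{-\beta}$ and $\sum_I\nu_I\le Cy_j^{-\beta}$. Doob's inequality and the formula for the fourth moment of a compensated Poisson integral give
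\[
\E\sup_{t\in I}|G_j(t)-G_j(\inf I)|^4\le Cy_j^{4p}\big(\nu_I^2+\nu_I/T\big).
\]
Summing over $I$, we get
\[
\E\sup_{|t-t'|\le\eta_j}|G_j(t)-G_j(t')|\le Cy_j^{p-\beta/2}(\theta_j+1/T)^{1/4}.
\]
By \eqref{dom} the random terms contribute $o(T^{-1/2})$. \qed

\medskip

For the lower bound we use the following special case of the main theorem of \cite{FX19}.

\begin{theorem}[Fournier and Xu]\label{FX}
Let $A\colon[0,\Delta]\times\R\to[0,\infty)$ be bounded and measurable, and let $h_0\ge0$ satisfy $\int(1+|z|)h_0(z)\,dz<\infty$. Let $(q_u)_{0\le u\le\Delta}$ be a measurable family of probability measures such that, for all $u$ and $\varphi\in C_c^2(\R)$,
\begin{equation}\label{FP}
\int\varphi\,dq_u=\varphi(0)+\int_0^u\!\!\int\Big[\tfrac12A(r,x)\varphi''(x)+\int\big(\varphi(x+z)-\varphi(x)\big)h_0(z)\,dz\Big]q_r(dx)\,dr .
\end{equation}
Then some filtered probability space carries a Brownian motion $W$, an independent Poisson measure $\mu$ with intensity $du\,h_0(z)\,dz$, and a c\`adl\`ag adapted solution of
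\[
Y_u=\int_0^u\sqrt{A(r,Y_{r-})}\,dW_r+\int_0^u\!\!\int z\,\mu(dr,dz)
\]
such that $Y_u$ has the law $q_u$ for every $u$.
\end{theorem}

\textbf{Proof of Theorem \ref{lower}.} Let $y\in[\sqrt\Delta,1/2]$, $\vartheta\in(0,1]$ and $\eta=\vartheta y$. We construct two processes with the same law on the grid and
\begin{equation}\label{sep}
\|N^0_\rho-N^1_\rho\|_\infty\ge cy^{p-\beta}\vartheta^s
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(A)] $y\ge v_n^*$ and $\vartheta=\theta(y)$;
\item[(B)] $m=\infty$, $\vartheta=1$ and $y=c_1L$, where $L=\sqrt{\Delta\log(1/\Delta)}$ and $c_1=(2-\beta)/100$.
\end{enumerate}
Case (A) with $y=1/2$ gives the separation $c\Delta^\kappa$. Case (A) with $y=v_n^*$ if $m<\infty$, and case (B) if $m=\infty$, give $c(v_n^*)^{p-\beta}$. The better of the two pairs proves the first assertion.

\textit{Step 1: the L\'evy densities.} Fix a smooth function $\psi\ge0$, $\psi\not\equiv0$, supported in $[0,1]$. Put
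\begin{align*}
h_0(x)&=c_0(y^2+x^2)^{-(1+\beta)/2}(1+x^2)^{-(\ell+2)/2},\\
\phi(x)&=\eps\,y^{-1-\beta}\vartheta^{s-1}\eta^2\,\psi\big((x-y)/\eta\big),\qquad h_1=h_0+\phi'' .
\end{align*}
The function $\phi$ is supported in $[y,2y]$, where $h_0\asymp y^{-1-\beta}$. For $0\le k\le s-1$ we have $|\phi^{(k+2)}|\le C\eps y^{-1-\beta-k}$. We fix $c_0$ small, and later $\eps$ small, independently of $n,y,\vartheta$. Then $|\phi''|\le h_0/4$, and both $h_0$ and $h_1$ satisfy Condition \ref{cond}(a). The constants $C$ in Steps 1 to 3 do not depend on $\eps$. We note that
\begin{equation}\label{phi}
\|\phi\|_1\le C\eps y^{2-\beta},\qquad\phi\le C\eps\vartheta^{s+1}y^2h_0 .
\end{equation}
On $(0,1]$ the weight $\rho$ has constant sign, and $\psi''\ge c$ on some interval. Integrating $\rho\phi''$ over the corresponding subinterval of $[y,y+\eta]$ proves \eqref{sep}.

The mass $\lambda$ of $h_0$ is at most $Cy^{-\beta}$, so $\Delta\lambda\le C$. From the formula for $h_0$,
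\begin{equation}\label{peetre}
\frac{h_0(x+z)}{h_0(x)}+\frac{h_0(x)}{h_0(x+z)}\le C(1+|z|/y)^{3+\beta+\ell}.
\end{equation}
As $h_0$ decreases in $|x|$, we also have $h_0*h_0(x)\le2\lambda h_0(x/2)\le C\lambda h_0(x)$.

\textit{Step 2: the volatility.} Consider a standard Brownian motion plus an independent inhomogeneous compound Poisson process, whose jump density is $h_0$ on $[0,\Delta/2]$ and $h_0+2\phi''$ on $(\Delta/2,\Delta]$. Let $q_u$ be the law of this sum at time $u$, identified with its density for $u>0$. Then $q_\Delta$ is the law of an increment of the L\'evy process $X^1$ with $X^1_0=0$, $b=0$, $\sigma=1$ and L\'evy density $h_1$. Indeed, there is no compensating drift, because $h_0$ is even and $\int x\phi''(x)\,dx=0$. Clearly $X^1\in\Cc$.

Two integrations by parts give, for $\varphi\in C_c^2(\R)$,
\[
\iint\big(\varphi(x+z)-\varphi(x)\big)\phi''(z)\,q_u(x)\,dz\,dx=\int\varphi''(x)\,(\phi*q_u)(x)\,dx .
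\]
By It\=o's formula, $(q_u)$ therefore satisfies \eqref{FP} with the jump density $h_0$ and
\[
A(u,x)=1+4\,\frac{(\phi*q_u)(x)}{q_u(x)}\,\ind_{\{u>\Delta/2\}}\ \ge1 .
\]

\textit{Step 3: the size of $A$.} Let $\Delta/2<u\le\Delta$, and let $\gamma_u$ be the centred normal density with variance $u$. The accumulated jump density $H=uh_0+(2u-\Delta)\phi''$ has mass $u\lambda$ and lies between $c\Delta h_0$ and $C\Delta h_0$. Thus
\[
q_u=e^{-u\lambda}\gamma_u+q_u^\circ,\qquad q_u^\circ=e^{-u\lambda}\,\gamma_u*\sum_{k\ge1}\frac{H^{*k}}{k!}.
\]
We have $h_0^{*k}\le(C\lambda)^{k-1}h_0$. Also $\gamma_u*h_0\asymp h_0$, by \eqref{peetre} and $u\le y^2$. Hence
\begin{equation}\label{q}
c\Delta h_0\le q_u^\circ\le C\Delta h_0,\qquad q_u\ge c(\gamma_u+\Delta h_0).
\end{equation}
By \eqref{phi}, \eqref{peetre} and \eqref{q}, $\phi*q_u^\circ\le C\|\phi\|_1\Delta h_0\le C\eps q_u$. Consequently
\[
A(u,\cdot)\le1+C\eps+4\zeta,\qquad\zeta=\frac{\phi*\gamma_u}{q_u}.
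\]
The same three estimates give $\zeta\le C\eps\vartheta^{s+1}y^2/\Delta$. In particular $A$ is bounded for each $n$. For $1\le k<\infty$, Jensen's inequality and \eqref{peetre} yield
\begin{align*}
\int\zeta^kq_u&\le C\Delta^{1-k}\iint\gamma_u(z)\,\phi(x)^k\,h_0(x+z)^{1-k}\,dx\,dz\\
&\le C\Delta^{1-k}\int\phi^kh_0^{1-k}\le C\big(\eps\vartheta^{s+1}y^2/\Delta\big)^k\,\pi(y)\vartheta ,
\end{align*}
with constants that depend on $k$. Taking $k=m/2$, or using the pointwise bound if $m=\infty$, we obtain
\begin{equation}\label{zeta}
\|\zeta\|_{L^{m/2}(q_u)}\le C\eps\,\vartheta^{s+1+2/m}/\delta(y).
\end{equation}
In case (A) the right-hand side equals $C\eps$.

In case (B) we show directly that $\zeta\le C\eps$. If $|x|\le6L$ and $0\le z\le2y$, then $\gamma_u(x-z)/\gamma_u(x)\le e^{|x|z/u}\le\Delta^{-24c_1}$. Since $y^{2-\beta}\le L^{100c_1}$, it follows from \eqref{phi} and \eqref{q} that
\[
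\zeta(x)\le C\eps y^{2-\beta}\Delta^{-24c_1}\le C\eps .
\]
If $|x|>6L$, then $|x-z|\ge|x|/2$, and so
\[
(\phi*\gamma_u)(x)\le C\eps\Delta^{-1/2}e^{-x^2/(8\Delta)}\le C\eps\Delta^{7/4}e^{-x^2/16}\le C\eps\Delta h_0(x).
\]
By \eqref{q}, again $\zeta(x)\le C\eps$.

In both cases we can now fix $\eps$ such that $\|A(u,\cdot)\|_{L^{m/2}(q_u)}\le2$ for all $u$.

\textit{Step 4: the process $X^0$.} Take independent copies of the process $Y$ from Theorem \ref{FX}, together with their filtrations, and concatenate them on the intervals $I_1,I_2,\dots$. The result $X^0$ has the form \eqref{model} with $b=0$, L\'evy density $h_0$ and
\[
\sigma_u^2=A\big(u-(i-1)\Delta,\ X^0_{u-}-X^0_{(i-1)\Delta}\big),\qquad u\in I_i .
\]
Step 3 gives $\|\sigma_u^2\|_{L^{m/2}}\le2\le K$, so $X^0\in\Cc$. Its increments on the grid are independent with law $q_\Delta$, as are those of $X^1$. This proves the first assertion.

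\textit{Step 5: proof of (i) and (ii).} The upper bound in (i) and the sufficiency in (ii) follow from Theorem \ref{upper} with $v_n=v_n^*$ and from Lemma \ref{oracle}. An estimator has the same law under $X^0$ and $X^1$, so its two risks add up to at least $cr_n$.

For the lower bound $cT^{-1/2}$, compare the L\'evy processes with $b=0$, $\sigma=1$ and densities $h_0$ and $(1-T^{-1/2}/2)h_0$, where $y=1/2$. Their targets are at distance at least $cT^{-1/2}$, and the Kullback--Leibler divergence of their paths on $[0,T]$ is bounded. The two-point bound, Theorem 2.2 in \cite{Tsy09}, completes the proof of (i).

Finally, suppose that $\sqrt T(N_n-N_\rho)\weak\Gb_\rho$ uniformly over $\Cc$, and that $\sqrt Tr_n\ge c$ along a subsequence. Choose $t_n$ with $\sqrt T|N^0_\rho(t_n)-N^1_\rho(t_n)|\ge c$. The laws of $\sqrt T(N_n(t_n)-N^k_\rho(t_n))$ under $X^k$, $k=0,1$, are translates of each other by at least $c$. Along a further subsequence both converge to centred, possibly degenerate, normal laws. This is impossible, and (ii) follows. \qed

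\medskip

It remains to verify the claim on $m=2$ in Remark \ref{scope}. The bound \eqref{zeta} also holds for $m=2$, and with $y=1/2$ and $\vartheta=1$ its right-hand side is at most $C\eps$. The construction then gives two processes with the same law on the grid, and by \eqref{sep} their targets stay a fixed distance apart.

\end{document}
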